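\documentclass{article}

\usepackage{amsmath,amssymb,fullpage,theorem}
\usepackage[utf8]{inputenc}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}}
{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diam}{diam}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\eps\varepsilon
\newcommand\qed{\hfill$\square$}

\title{CM-Points on Straight Lines without Class Number Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Allombert, Bilu and Pizarro-Madariaga showed that a CM-point on a non-special straight line defined over~$\Q$ has degree at most~$2$. We give a short proof, which needs no lower bounds for class numbers, no lists of discriminants and no computer.
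\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, a \textsl{singular modulus} is a value $j(\tau)$ of the $j$-invariant at a point~$\tau$ of the upper half-plane with $[\Q(\tau):\Q]=2$, and a \textsl{CM-point} is a point of~$\C^2$ whose coordinates are singular moduli.

By a theorem of André~\cite{An98}, obtained under GRH also by Edixhoven~\cite{Ed98}, an irreducible plane curve with infinitely many CM-points is \textsl{special}. For a straight line this means that it is the diagonal $x_1=x_2$, or a vertical or horizontal line through a CM-point. Kühne~\cite{Ku12} and Bilu, Masser and Zannier~\cite{BMZ13} made André's theorem effective, and Kühne~\cite{Ku13} showed that the line $x_1+x_2=1$ avoids all CM-points. Allombert, Bilu and Pizarro-Madariaga \cite[Theorem~1.2]{ABP15} then settled all lines over~$\Q$ at once.

\begin{theorem}
\label{thmain}
Suppose that a non-special straight line defined over~$\Q$ passes through a CM-point $(x_1,x_2)$. Then either $x_1,x_2\in\Q$, or $x_1\ne x_2$ and $\Q(x_1)=\Q(x_2)$ is a quadratic field.
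\end{theorem}

The proof in~\cite{ABP15} reduces the problem to twenty pairs of discriminants, whose class polynomials are compared by computer. The reduction uses Weinberger's theorem~\cite{We73} on class groups annihilated by~$2$, which depends on Tatuzawa's theorem~\cite{Ta51} on Siegel zeros. It also uses the class number results of Watkins~\cite{Wa04} and a computed table of fields. The generalization in~\cite{FR18,BFZ20} again involves computer calculations. Fowler~\cite{Fo26} has recently bounded the discriminants uniformly for hyperplanes of any dimension, but his bound is far too large to give Theorem~\ref{thmain}.

In this article we prove Theorem~\ref{thmain} from the classical theory of quadratic forms and complex multiplication alone. Let~$X_\Delta$ be the set of singular moduli of discriminant~$\Delta$, and let~$X_\Delta^\circ$ be the same set without its element of largest absolute value. When $|X_\Delta|\ge3$, put
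\begin{equation}
\label{elambda}
\lambda(\Delta)=\frac1\pi\log\frac{\diam X_\Delta}{\diam X_\Delta^\circ}.
\end{equation}
A line as in the theorem is the graph of an affine map taking one such set onto another, and this preserves~$\lambda$. We show that~$\lambda$ separates any two discriminants whose singular moduli generate the same field of degree at least~$3$. There is then no need to find these pairs of discriminants, or even to know that they are finite in number.

\begin{remark}
The new steps are the estimate for~$\lambda$ in Proposition~\ref{pestimate} and its use in Subsection~\ref{ssdistinct}. Several of the other ideas are borrowed, although no result of~\cite{ABP15} is assumed.
\begin{enumerate}
\item
From~\cite{ABP15} we take the matching of dominant values and the division into two cases, according as the imaginary quadratic fields are equal or not. It is also shown there that these cases lead, respectively, to pairs $\{\Delta,4\Delta\}$ and to class groups annihilated by~$2$. The latter observation originates in~\cite{An98,Ed98}. We give shorter arguments for these reductions.
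\item
Singular moduli coming from forms with leading coefficient~$2$, as in Subsection~\ref{ssequal}, are a common tool in this subject; see, for instance,~\cite{BLP16,FR18}.
\item
Restrictions like those of Lemma~\ref{llocal} are classical in the theory of idoneal numbers; see~\cite{Ka11}.
\end{enumerate}
\end{remark}

Section~\ref{sforms} deals with quadratic forms, and Section~\ref{scm} with singular moduli and the size of~$\lambda$. In Section~\ref{stwo} we compare two discriminants, and in Section~\ref{sproof} we deduce Theorem~\ref{thmain}.

\section{Imaginary Quadratic Discriminants}
\label{sforms}

In this section we fix notation and find the second smallest leading coefficient of a reduced form when the class group is annihilated by~$2$.

\subsection{Class Groups and Genera}

A \textsl{discriminant} is a negative integer $\Delta\equiv0,1\bmod4$. We write $\Cl(\Delta)$ for its class group and $h(\Delta)$ for its class number. Each class contains exactly one \textsl{reduced form}, that is, a triple of integers $(a,b,c)$ with
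$$
\gcd(a,b,c)=1,\qquad b^2-4ac=\Delta,\qquad -a<b\le a\le c,\qquad b\ge0\ \text{ if }\ a=c.
$$
Such a form satisfies $3a^2\le|\Delta|$, and exactly one of them has $a=1$. Its class has order at most~$2$ if and only if $b=0$, $b=a$ or $a=c$. See \cite[Theorem~2.8 and Lemma~3.10]{Co89}.

For a prime~$p$, the group $\Cl(\Delta)$ is a quotient of $\Cl(p^2\Delta)$, and by \cite[Corollary~7.28]{Co89}
\begin{equation}
\label{eclnum}
\frac{h(p^2\Delta)}{h(\Delta)}=p-\left(\frac\Delta p\right)\qquad(\Delta\ne-3,-4).
\end{equation}

\begin{lemma}
\label{lstep}
If $h(p^2\Delta)=h(\Delta)\ge3$, then $p=2$, $\Delta\equiv1\bmod8$ and $|\Delta|\ge23$. In particular, both forms $(2,\pm1,(1-\Delta)/8)$ are reduced, and their classes have order greater than~$2$.
\end{lemma}

\paragraph{Proof.}
This follows from~\eqref{eclnum}, since $h(-7)=1$ and $h(-15)=2$. \qed

\bigskip

For an odd prime~$p$ put $p^\ast=(-1)^{(p-1)/2}p$. Let $G=G(\Delta)$ be the subgroup of $\Q^\times/(\Q^\times)^2$ generated by
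$$
\Delta,\qquad p^\ast\ \text{ for the odd primes } p\mid\Delta,\qquad -1\ \text{ if } 16\mid\Delta,\qquad 2\ \text{ if } 32\mid\Delta.
$$
Its elements correspond to the genus characters, and Gauss's count of genera \cite[Proposition~3.11 and Theorem~3.15]{Co89} reads
\begin{equation}
\label{egenera}
|G(\Delta)|=2\,[\Cl(\Delta):\Cl(\Delta)^2].
\end{equation}
The group $\Q^\times/(\Q^\times)^2$ is the direct sum of $\langle-1,2\rangle$ and the groups $\langle p^\ast\rangle$. Accordingly $G=\prod_{p\mid\Delta}G_p$, where $G_2\subset\langle-1,2\rangle$ and $G_p=\langle p^\ast\rangle$ for odd~$p$. The positive elements of~$G$ form a subgroup~$G^+$ of index~$2$.

\subsection{The $2$-Elementary Discriminants}
\label{sselem}

We call~$\Delta$ \textsl{$2$-elementary} if $\Cl(\Delta)$ is annihilated by~$2$. In this subsection~$\Delta$ is $2$-elementary and $h(\Delta)\ge4$, so that $|G|=2h(\Delta)\ge8$. The \textsl{$p$-part} of an integer is the largest power of~$p$ dividing it.

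\begin{lemma}
\label{llocal}
For each prime $p\mid\Delta$, the $p$-part of~$\Delta$ and the group~$G_p$ are as in one of the columns below. (The last row defines a number~$m_p$.)
\begin{equation}
\label{etable}
\begin{array}{c|cccccc}
\text{$p$-part}&p\ \text{(odd)}&9&4&8&16&32\text{ or }64\\
\hline
G_p&\langle p^\ast\rangle&\langle-3\rangle&\langle-1\rangle&\langle2\rangle\text{ or }\langle-2\rangle&\langle-1\rangle&\langle-1,2\rangle\\
m_p&p&9&2&2&4&4
\end{array}
\end{equation}
If the $2$-part is~$4$ then $\Delta/4\equiv3\bmod4$, and if it is~$16$ then $\Delta/16\equiv1\bmod4$.
\end{lemma}

\paragraph{Proof.}
Suppose that $\Delta=p^2\Delta_0$ with a discriminant~$\Delta_0$. Then~$\Delta_0$ is $2$-elementary, and the definition of~$G$ shows that $G(\Delta_0)$ has index at most~$2$ in $G(\Delta)$. By~\eqref{egenera} this index is $h(\Delta)/h(\Delta_0)$, and by Lemma~\ref{lstep} it is not~$1$. Thus $G(\Delta_0)\ne G(\Delta)$. Moreover $h(\Delta_0)\ge2$, so~\eqref{eclnum} applies and gives $p\le3$.

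Now $G(\Delta/9)=G(\Delta)$ if $27\mid\Delta$. Likewise $G(\Delta/4)=G(\Delta)$ if $128\mid\Delta$, if $\Delta=4n$ with $n\equiv1\bmod4$, or if $\Delta=16n$ with $n\equiv3\bmod4$. So these four cases do not occur, and in the remaining ones~$G_p$ is read off from the definition. \qed

\bigskip

Put $m=m(\Delta)=\min_{p\mid\Delta}m_p$.

\begin{lemma}
\label{lsecond}
We have $|\Delta|\ge m^2\max\{10,m\}$. There is exactly one reduced form of discriminant~$\Delta$ with $1<a\le m$, and it has $a=m$.
\end{lemma}

\paragraph{Proof.}
Recall that $|G|\ge8$. If~$\Delta$ is odd, it has at least three prime divisors, and $|\Delta|\ge m(m+2)(m+4)$, which suffices. If~$\Delta$ is even, then $m\le4$ and the $2$-part is at least~$m^2$. With two or more odd prime divisors we get $|\Delta|\ge15m^2$. Otherwise there is exactly one and $32\mid\Delta$, so either $m=3$ and $|\Delta|\ge96$, or $m=4$ and $|\Delta|\ge160$. This proves the inequality.

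It follows that $a\le m$ implies $c\ge|\Delta|/(4a)>a$. Since~$\Delta$ is $2$-elementary, the reduced forms with $1<a\le m$ are therefore the triples with~$a$ in this range, $\gcd(a,c)=1$, and
$$
b=0,\quad\Delta=-4ac\qquad\text{or}\qquad b=a,\quad\Delta=a(a-4c).
$$
If an odd prime~$p$ divides~$a$, then~$a$ and~$\Delta$ have the same $p$-part, so $a\ge m_p$. If $a=2$, then $16\nmid\Delta$ and $a=m_2$. If $4\mid a$, then $a\ge m_2$. Hence $a=m$.

It remains to see that exactly one of the two candidates for~$c$, namely $|\Delta|/(4m)$ and $(|\Delta|+m^2)/(4m)$, is an integer prime to~$m$. For odd~$m$ it is the first when~$\Delta$ is even and the second when~$\Delta$ is odd. For $m=2$ it is the first when $|\Delta|\equiv8\bmod16$ and the second when $|\Delta|\equiv4\bmod16$. For $m=4$ the candidates are consecutive integers. \qed

\section{Complex Multiplication}
\label{scm}

\subsection{Ring Class Fields}

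We use the following classical facts \cite[Sections~9, 11 and~13]{Co89}. The set~$X_\Delta$ of singular moduli of discriminant~$\Delta$ is a Galois orbit over~$\Q$. It consists of the $h(\Delta)$ distinct numbers
$$
x(a,b,c)=j\left(\frac{-b+\sqrt\Delta}{2a}\right),\qquad (a,b,c)\text{ reduced}.
$$
Let $K=\Q(\sqrt\Delta)$. For every $x\in X_\Delta$ the field $K(x)$ is the \textsl{ring class field} $R(\Delta)$, and $\Gal(R(\Delta)/K)\cong\Cl(\Delta)$. Furthermore:

\begin{itemize}
\item[(R1)]
The field $R(\Delta)$ is Galois over~$\Q$, and each of its automorphisms that is non-trivial on~$K$ has order~$2$ \cite[Lemma~9.3]{Co89}.

\item[(R2)]
If~$D$ is the discriminant of~$K$, then $R(Df_1^2)\cap R(Df_2^2)=R(D\gcd(f_1,f_2)^2)$; see \cite[Section~2.5]{BK20}. Indeed, the ring class field of an order~$\OO$ corresponds to the group of finite idèles $K^\times\prod_p(\OO\otimes\Z_p)^\times$, and at each~$p$ one of any two orders contains the other.

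\item[(R3)]
We have $\sqrt g\in R(\Delta)$ for all $g\in G(\Delta)$; these roots generate the genus field \cite[Section~2]{Vo07}. Indeed, a prime $\ell\nmid2\Delta$ that splits completely in $R(\Delta)$ is represented by the principal form. So all genus characters equal~$1$ at~$\ell$, which means that $(g/\ell)=1$.
\end{itemize}

\subsection{The Dominant Value}

The coefficients of $j(z)=q^{-1}+744+\sum_{n\ge1}c_nq^n$, where $q=e^{2\pi iz}$, are positive. Hence, for $\mathrm{Im}\,z\ge\sqrt3/2$,
$$
|j(z)-744-q^{-1}|\le\sum_{n\ge1}c_ne^{-\pi\sqrt3\,n}=j(\sqrt{-3}/2)-e^{\pi\sqrt3}-744<2079-744.
$$
(The argument and the constant $2079$ are those of \cite[Lemma~1]{BMZ13}.) In particular,
\begin{equation}
\label{ej}
\bigl|x(a,b,c)-744-e^{\pi ib/a}e^{\pi|\Delta|^{1/2}/a}\bigr|\le1335.
\end{equation}
The singular modulus with $a=1$ is real. As in~\cite{ABP15}, we call it \textsl{dominant}. We denote it by~$x_\Delta$ and put $X_\Delta^\circ=X_\Delta\smallsetminus\{x_\Delta\}$. For $h(\Delta)\ge3$ we define $\lambda(\Delta)$ by~\eqref{elambda}.

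\begin{lemma}
\label{laffine}
Let $h(\Delta)\ge3$, and let $\varphi(t)=\alpha t+\beta$, with $\alpha\ne0$, map~$X_\Delta$ onto~$X_{\Delta'}$. Then $\varphi(x_\Delta)=x_{\Delta'}$ and $\lambda(\Delta)=\lambda(\Delta')$.
\end{lemma}

\paragraph{Proof.}
Some reduced form has $a\ge2$, so $|\Delta|\ge12$ and $E=e^{\pi|\Delta|^{1/2}/2}>200$. By~\eqref{ej}, the set~$X_\Delta^\circ$ lies in the disc of radius $E+1335$ about~$744$, while $|x_\Delta-744|\ge E^2-1335>3(E+1335)$. Hence
$$
|x_\Delta-y|>|x-y|\qquad\text{for all } x,y\in X_\Delta^\circ.
$$
At most one point of a set with three or more elements can have this property, and~$\varphi$ preserves the property. Since the same holds for~$\Delta'$, we get $\varphi(x_\Delta)=x_{\Delta'}$. Finally,~$\varphi$ multiplies all diameters by~$|\alpha|$. \qed

\subsection{The Size of $\lambda(\Delta)$}

\begin{proposition}
\label{pestimate}
Let~$\Delta$ be $2$-elementary with $h(\Delta)\ge4$. Put $m=m(\Delta)$ and $\kappa=|\Delta|(1-1/m)^2$. Then
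$$
|\lambda(\Delta)^2-\kappa|<\tfrac23\,m(m-1).
$$
\end{proposition}

\paragraph{Proof.}
Put $w=|\Delta|^{1/2}/m$ and $z=w/m$, so that $\kappa=(m-1)^2w^2$. Lemma~\ref{lsecond} gives $w\ge\sqrt{10}$ and $1/w\le z\le w$. It also shows that one reduced form has $a=1$, one has $a=m$, and all the others have $a\ge m+1$. By~\eqref{ej} and the triangle inequality,
$$
\bigl|\diam X_\Delta-e^{\pi mw}\bigr|\le e^{\pi w}+2670,\qquad
\bigl|\diam X_\Delta^\circ-e^{\pi w}\bigr|\le e^{\pi mw/(m+1)}+2670.
$$
Since $m\ge2$, we have $\pi w/(m+1)\ge2z$. Also $e^{\pi w}\ge e^{\pi\sqrt{10}}>20000$. So we may write
$$
\diam X_\Delta=e^{\pi mw}(1+\eps_1),\quad |\eps_1|\le2e^{-\pi w};\qquad
\diam X_\Delta^\circ=e^{\pi w}(1+\eps_2),\quad |\eps_2|\le e^{-2z}+2670e^{-\pi w}.
$$
The inequality $e^{\pi w}\ge2672(w+3)$ holds at $w=\sqrt{10}$, hence for all larger~$w$. Moreover $w+3\ge z+2+1/z$. Therefore
$$
|\eps_1|+|\eps_2|\le e^{-2z}+\frac1{w+3}\le\frac1{(1+z)^2}+\frac z{(1+z)^2}=\frac1{1+z}.
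$$
Taking logarithms, we find
$$
\pi\bigl|\lambda(\Delta)-(m-1)w\bigr|\le-\log\bigl(1-|\eps_1|-|\eps_2|\bigr)\le\log\left(1+\frac1z\right)\le\frac mw.
$$
Finally, using $w^2\ge10$ and $m\le2(m-1)$,
$$
|\lambda(\Delta)^2-\kappa|\le\frac m{\pi w}\left(2(m-1)w+\frac m{\pi w}\right)\le\left(\frac2\pi+\frac1{5\pi^2}\right)m(m-1),
$$
and the constant is less than $0.66$. \qed

\section{Comparing two Discriminants}
\label{stwo}

This section is devoted to the following statement.

\begin{theorem}
\label{thsep}
Let $x\in X_\Delta$ and $x'\in X_{\Delta'}$ generate the same field~$L$, of degree $h\ge3$ over~$\Q$. If $\Delta\ne\Delta'$, then $\lambda(\Delta)\ne\lambda(\Delta')$.
\end{theorem}

We put $K=\Q(\sqrt\Delta)$ and $K'=\Q(\sqrt{\Delta'})$. Other objects attached to~$\Delta'$ are marked in the same way.

\subsection{The case $K=K'$}
\label{ssequal}

Here $R(\Delta)=KL=R(\Delta')$. By~(R2) this field is also $R(\Delta_0)$ for a discriminant~$\Delta_0$ such that $\Delta/\Delta_0$ and $\Delta'/\Delta_0$ are squares of integers. Pass from~$\Delta_0$ to~$\Delta$, or to~$\Delta'$, multiplying by the square of one prime at a time. The class number stays equal to~$h$, so by Lemma~\ref{lstep} each step multiplies an odd discriminant by~$4$. There is thus at most one step, and $\{\Delta,\Delta'\}=\{\Delta_0,4\Delta_0\}$.

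By the same lemma, $E=e^{\pi|\Delta_0|^{1/2}/2}\ge e^{\pi\sqrt{23}/2}>1800$, and~$\Delta_0$ has reduced forms with $a=2$ and $b=\pm1$. By~\eqref{ej}, the corresponding singular moduli are within $1335$ of $744\pm iE$. Also by~\eqref{ej}, both $X_{\Delta_0}$ and $X_{4\Delta_0}^\circ$ lie in the disc of radius $E^2+1335$ about~$744$. Hence
\begin{align*}
\diam X_{\Delta_0}&\le3E^2,&\diam X_{\Delta_0}^\circ&\ge2E-2670\ge E/2,\\
\diam X_{4\Delta_0}^\circ&\le3E^2,&\diam X_{4\Delta_0}&\ge E^4-E^2-2670\ge E^4/2.
\end{align*}
It follows that $e^{\pi\lambda(\Delta_0)}\le6E<E^2/6\le e^{\pi\lambda(4\Delta_0)}$, which proves the theorem in this case.

\subsection{The case $K\ne K'$}
\label{ssdistinct}

\begin{lemma}
\label{lelem}
Both~$\Delta$ and~$\Delta'$ are $2$-elementary, and $G^+=G'^+$.
\end{lemma}

\paragraph{Proof.}
The group $\Gal(\bar\Q/K)$ is generated by its elements~$\sigma$ that are non-trivial on~$K'$, because they form the complement of a proper subgroup. For such~$\sigma$, property~(R1) shows that~$\sigma^2$ is trivial on $R(\Delta')\supset L$, hence on $KL=R(\Delta)$. So the abelian group $\Cl(\Delta)$ is generated by elements of order at most~$2$. The same goes for $\Cl(\Delta')$.

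Now $[R(\Delta):\Q]=2h=|G|$, so~(R3) shows that~$G$ consists of all~$g$ with $\sqrt g\in R(\Delta)$. After conjugation we may assume that $x=x_\Delta$. Then~$L$ is real and has index~$2$ in both ring class fields, so $L=R(\Delta)\cap\R=R(\Delta')\cap\R$. Hence $G^+=\{g:\sqrt g\in L\}=G'^+$. \qed

\bigskip

In particular $h\ge4$, and the results of Subsection~\ref{sselem} apply to both discriminants.

\begin{lemma}
\label{lshape}
If $G\ne G'$, then $\Delta=-nd$ and $\Delta'=-n'd$, where
\begin{itemize}
\item each of $n,n'$ is~$4$, or~$8$, or a prime congruent to $3\bmod4$;
\item $d$ is a product of at least two distinct factors, each being~$8$ or a prime congruent to $1\bmod4$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
Since $\Delta\in G$, some factor~$G_r$ contains a negative element. Suppose that two factors do. Then each element of each~$G_p$ is the $p$-component of an element of~$G^+$, because its sign can be corrected in another factor. As $G^+\subset G'$, this gives $G\subset G'$, which is impossible for distinct groups of the same order. So the prime~$r$ is unique.

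By~\eqref{etable}, the group~$G^+$ is then generated by primes, each equal to~$2$ or congruent to $1\bmod4$. There are at least two of them, since $|G^+|=h\ge4$. Let~$d$ be their product, with~$2$ replaced by~$8$.

If~$r$ is odd, then $r\equiv3\bmod4$. The $r$-component of~$\Delta$ is negative, so~$r$ divides~$\Delta$ to an odd power, and~\eqref{etable} gives $\Delta=-rd$. If $r=2$, all odd prime divisors of~$\Delta$ are $1\bmod4$, so the $2$-part is not~$16$ by Lemma~\ref{llocal}. Then~\eqref{etable} gives $\Delta=-4d$ or $\Delta=-8d$. The same argument applies to~$\Delta'$, and~$d$ depends only on $G^+=G'^+$. \qed

\bigskip

Assume now that $\lambda(\Delta)=\lambda(\Delta')$. By Proposition~\ref{pestimate},
\begin{equation}
\label{eclose}
|\kappa-\kappa'|<\tfrac23\bigl(m(m-1)+m'(m'-1)\bigr).
\end{equation}
Consequently we cannot have
\begin{equation}
\label{efar}
m\ge m'\quad\text{and}\quad|\Delta|-|\Delta'|\ge3m^2,
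\end{equation}
for this would give $\kappa-\kappa'\ge(|\Delta|-|\Delta'|)(1-1/m)^2\ge3(m-1)^2\ge\frac32m(m-1)$.

\paragraph{Suppose that $G=G'$.}
We may assume that $|\Delta|>|\Delta'|$. By~\eqref{etable}, the $p$-parts of the two discriminants can differ only by being $\{3,9\}$, $\{4,16\}$ or $\{32,64\}$. So $\Delta/\Delta'=2^u3^v$ with $|u|\le2$ and $|v|\le1$, and $u\ne-2$ because the ratio exceeds~$1$.

If $v\ge0$, then $m_p\ge m_p'$ for all $p\mid\Delta$, and $\Delta/\Delta'\ge3/2$. Hence $|\Delta|-|\Delta'|\ge|\Delta|/3>3m^2$ by Lemma~\ref{lsecond}. If $v=-1$, then $u=2$, $m=3$, $m'=2$, and $\Delta=-48k$ with~$k$ prime to~$6$. Lemma~\ref{lsecond} excludes $k=1$, so $|\Delta|-|\Delta'|=12k\ge60$. Either way~\eqref{efar} holds, a contradiction.

\paragraph{Suppose that $G\ne G'$.}
Write the discriminants as in Lemma~\ref{lshape}. We have $d\ge40$. Neither~$m$ nor~$m'$ exceeds the smallest of the factors making up~$d$, so $m^2,m'^2<d$.

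If~$n$ and~$n'$ have the same parity and, say, $n>n'$, then $m\ge m'$ by~\eqref{etable}, and $|\Delta|-|\Delta'|\ge4d$. So~\eqref{efar} holds again. We may therefore assume that~$n$ is an odd prime and $n'\in\{4,8\}$. Three possibilities remain:
$$
\renewcommand\arraystretch{1.2}
\begin{array}{l|cc|cc|c|c}
&m&m'&\kappa&\kappa'&|\kappa-\kappa'|&\text{right side of~\eqref{eclose}}\\
\hline
d\text{ even}&2&4&nd/4&9d/4\text{ or }18d/4&\ge d/4\ge10&28/3\\
d\text{ odd},\ n=3&3&2&4d/3&d\text{ or }2d&\ge d/3>13&16/3\\
d\text{ odd},\ n\ge7&\ge5&2&>4d&d\text{ or }2d&>2d&<4d/3
\end{array}
$$
Each of them contradicts~\eqref{eclose}. Theorem~\ref{thsep} is proved. \qed

\section{Proof of Theorem~\ref{thmain}}
\label{sproof}

The line contains a CM-point and is not special, so it is not vertical, horizontal or the diagonal. It is therefore the graph of a map $\varphi(t)=\alpha t+\beta$, different from the identity, with $\alpha\in\Q^\times$ and $\beta\in\Q$. Such a map has no irrational fixed point.

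From $x_2=\varphi(x_1)$ we get $\Q(x_1)=\Q(x_2)$; let~$h$ be the degree of this field. If $h=1$, both coordinates are rational. If $h=2$, then~$x_1$ is irrational, so $x_2\ne x_1$, as required.

Suppose that $h\ge3$, and let $\Delta_1,\Delta_2$ be the discriminants of $x_1,x_2$. Having rational coefficients,~$\varphi$ maps the Galois orbit~$X_{\Delta_1}$ onto the Galois orbit~$X_{\Delta_2}$. Lemma~\ref{laffine} gives $\varphi(x_{\Delta_1})=x_{\Delta_2}$ and $\lambda(\Delta_1)=\lambda(\Delta_2)$. Hence $\Delta_1=\Delta_2$ by Theorem~\ref{thsep}, and~$\varphi$ fixes the irrational number~$x_{\Delta_1}$. This contradiction completes the proof. \qed

\end{document}
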